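\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\hf}{{\hat f}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[An inverse uncertainty principle]{An inverse uncertainty principle\\
for cyclic groups and finite vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

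\begin{document}

\begin{abstract}
For a nonzero complex function $f$ on a finite abelian group $G$, the ratio
$K=|\supp f||\supp\hf|/|G|$ is at least $1$, with equality exactly for
multiples of \emph{combs}, that is, of characters restricted to cosets. Let
$p$ be the least prime divisor of $|G|$. We show that if $K\le10^{-6}p$, then
$f$ is a linear combination of at most $K+5K^2/p$ combs, whose supports and
spectra lie almost entirely within those of $f$. This holds for cyclic groups,
for $\F_p^n$ in every rank, and more generally whenever each Sylow subgroup is
cyclic or elementary abelian. The error term and the range of $K$ are optimal
up to the numerical constants. The case $G=\F_p^2$ solves a problem of Bir\'o
and Lev.
\end{abstract}

\maketitle

\section{Introduction and background}

Let $G$ be a finite abelian group, and $L(G)$ the space of complex functions
on it. With a nonzero $f\in L(G)$ we associate its support, its spectrum, and
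its \emph{uncertainty ratio}:
 $$ S:=\supp f,\qquad X:=\supp\hf,\qquad K=K(f):=\frac{|S||X|}{|G|}. $$
A \emph{comb} is a function $\chi\cdot1_{a+H}$, where $\chi$ is a character
and $a+H$ is a coset of a subgroup. On $\Z/N\Z$ these are the shifted and
modulated Dirac combs.

\begin{alphatheorem}[see \cite{ms,ds}]\label{t:A}
One always has $K(f)\ge1$, and $K(f)=1$ exactly when $f$ is a multiple of a
comb.
\end{alphatheorem}

When there are few subgroups, the ratio tends to be much larger.

\begin{alphatheorem}[Bir\'o \cite{bi}, Tao \cite{ta}]\label{t:B}
On a group of prime order $p$ one has $|S|+|X|\ge p+1$. All sizes in $[1,p]$
satisfying this inequality occur.
\end{alphatheorem}

\begin{alphatheorem}[Meshulam \cite{me}]\label{t:C}
If $|S|$ lies between the consecutive divisors $d_1<d_2$ of $|G|$, endpoints
included, then $d_1d_2|X|\ge(d_1+d_2-|S|)\,|G|$.
\end{alphatheorem}

These theorems restrict the sizes of $S$ and $X$. The inverse problem is to
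describe $f$ when $K(f)$ is small. Bonami and Ghobber \cite{bg} found the
functions that minimize $|X|$ for given $|S|$ on the groups of order $p^2$,
and for many values of $|S|$ on those of order $pq$. Massouli\'e \cite{ma}
has recently studied the regime $K\le1+\eps$.

The closest earlier work is that of Bir\'o and Lev \cite{bl} on the plane
$\F_p^2$. They prove that $K\ge3(1-2/p)$ outside an explicit list of
exceptions. They conjecture that $\min\{|S|,|X|\}\le(1-\eps)k(p+1)$ forces
$\max\{|S|,|X|\}\ge\eps(p+1)(p+1-k)$ unless $S$ or $X$ is covered by few
lines. For complex functions they obtain lower bounds of order $\eps p^{3/2}$
when $k=2$, and of order $\eps p^{4/3}$ when $k=3$. They also single out the
problem of showing that, whatever the value of $K$, one of $S$ and $X$ is
covered by a number of proper cosets depending on $K$ alone.

We determine the function itself, allowing $K$ to grow linearly with $p$. Our
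constants depend neither on the rank of the group nor on the number of primes
dividing its order.

\section{Summary of results}

Call a finite abelian group \emph{admissible} if each of its Sylow subgroups
is cyclic or elementary abelian. All the groups $\Z/N\Z$ and $\F_p^n$ are
admissible, and so is $(\Z/N\Z)^n$ for squarefree $N$.

\begin{theorem}\label{t:main}
Let $G$ be an admissible group, and $p$ the least prime divisor of $|G|$. If
$f\in L(G)$ is nonzero and $K=K(f)\le10^{-6}p$, then $f$ is a linear
combination of at most
 $$ K+5K^2/p $$
combs. Moreover, each comb $\phi$ in this combination satisfies
\begin{equation}\label{e:dense}
 \frac{|S\cap\supp\phi|}{|\supp\phi|}\ge1-\frac{2K}p
 \quad\text{and}\quad
 \frac{|X\cap\supp\hat\phi|}{|\supp\hat\phi|}\ge1-\frac{2K}p.
\end{equation}
\end{theorem}

\begin{remark}
The representation is exact, and nothing is assumed about the sizes of the
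values of $f$.
\end{remark}

\begin{remark}
Only the numerical constants can be improved. Already on $\F_p$ one may need
$K+K(K-1)/p$ combs. On $\F_p^3$ there is a function with $K<p$ such that, for
\emph{every} comb, one of the two ratios in \eqref{e:dense} is at most $2/p$.
Both examples are given in the appendix.
\end{remark}

For vector spaces the theorem takes a geometric form. By a \emph{$d$-flat} we
mean a coset of a $d$-dimensional subspace.

\begin{corollary}\label{c:flats}
If $f\in L(\F_p^n)$ is nonzero and $K\le10^{-6}p$, then there are integers
$d\in[0,n]$ and $m,l\ge1$ with
 $$ K\le ml\le K+5K^2/p $$
such that $S$ is covered by $m$ flats of dimension $d$, and $X$ by $l$ flats
of dimension $n-d$. In addition, $|S|\ge(1-2K/p)mp^d$ and
$|X|\ge(1-2K/p)lp^{n-d}$.
\end{corollary}

In particular, on $\F_p^n$ every ratio $K=o(\sqrt p)$ is within $o(1)$ of an
integer, uniformly in $n$. Corollary~\ref{c:flats} also solves the covering
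problem of Bir\'o and Lev with $O(K)$ cosets, since for $K>10^{-6}p$ one can
use $p$ parallel lines. Furthermore, for fixed $k$ it gives their conjectured
bound up to a constant factor.

\begin{corollary}\label{c:plane}
Let $f\in L(\F_p^2)$ be nonzero, $k\ge1$ an integer, and $\eps\in(0,1)$.
Unless the smaller of $S$ and $X$ is covered by fewer than $k$ lines, we have
 $$ \min\{|S|,|X|\}\ge(1-\eps)kp \quad\text{or}\quad
    \max\{|S|,|X|\}\ge10^{-6}\eps p^2/k. $$
\end{corollary}

When $|G|$ has small prime divisors, the large ones can still be split off.

\begin{theorem}\label{t:split}
Let $G_0$ be any finite abelian group, and $G_1$ an admissible group of
coprime order. Suppose that $f\in L(G_0\times G_1)$ is nonzero, and that every
prime divisor of $|G_1|$ is at least $10^7K^2$. Then
$f=\sum_i u_i\otimes\phi_i$, where the $\phi_i$ are combs on $G_1$, and the
$u_i\in L(G_0)$ are nonzero functions with $\sum_iK(u_i)\le2K$.
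\end{theorem}

Thus, for every $N$, the inverse problem on $\Z/N\Z$ reduces to the part of
$N$ composed of primes below $10^7K^2$. We do not treat that part, and we do
not know whether admissibility can be dropped from the two theorems.

Sections~\ref{s:not} and~\ref{s:obs} contain preliminaries. We then prove
Theorem~\ref{t:main} for cyclic $p$-groups (Section~\ref{s:cyc}), for the
plane by a dimension count in characteristic $p$ (Section~\ref{s:plane}), and
for $\F_p^n$ by taking random two-dimensional slices (Section~\ref{s:rank}).
Section~\ref{s:primes} combines the Sylow subgroups and completes the proofs
of both theorems. The corollaries are derived in the appendix.

\section{Notation and standard facts}\label{s:not}

We put $\hf(\chi):=|G|^{-1}\sum_zf(z)\ov\chi(z)$ and
$\langle f,g\rangle:=|G|^{-1}\sum_zf(z)\ov{g(z)}$. The elements of $\supp\hf$
are the \emph{frequencies} of $f$. We write $T_hf(z):=f(z+h)$ and
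$\Delta_h:=T_h-1$, and denote by $H^\perp\le\wh G$ the annihilator of $H\le G$.

If $\phi$ is a comb supported on a coset $A$ of $H$, then $\hat\phi$ is a
multiple of a comb supported on a coset $B$ of $H^\perp$. Every such pair
$(A,B)$ occurs, and it determines $\phi$ up to a scalar. For fixed $A$ these
combs form an orthogonal basis of the functions supported on $A$. Let
$\rho(f)$ be the least number of combs whose span contains $f$. Replacing $f$
by $\hf$ preserves $K$ and $\rho$ and interchanges the roles of $S$ and $X$;
we refer to this as \emph{duality}.

As in the proofs of Theorem~\ref{t:B} in \cite{fr,ta}, we reduce modulo a
prime above $p$. By Chevalley's extension theorem, $\C$ has a valuation ring
$\cO$ whose residue field $\kappa$ has characteristic $p$. Roots of unity of
$p$-power order reduce to $1$. We call a function $F$ \emph{integral} if its
values lie in $\cO$, and then denote its reduction by $\tilde F$. Every
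nonzero function has an integral multiple with nonzero reduction. For a
subspace $V\le L(G)$, the reductions of its integral elements form a
$\kappa$-space $\tilde V$, and
\begin{equation}\label{e:dim}
 \dim_\kappa\tilde V=\dim_\C V.
\end{equation}
Indeed, Gaussian elimination gives an integral basis of $V$ whose matrix
contains an identity block of size $\dim V$.

We identify a function $\F_p^n\to\kappa$ with its \emph{reduced} polynomial,
which has degree less than $p$ in each variable. A polynomial of total degree
less than $n(p-1)$ sums to zero over $\F_p^n$. A set $Y\seq\F_p^2$ is
\emph{interpolated in degree $D$} if every function $Y\to\kappa$ is the
restriction of a polynomial of degree at most $D$. We use three classical
results.
\begin{itemize}
\item[(F1)] A nonzero function $\F_p^n\to\kappa$ of degree at most
 $e(p-1)+j$, where $0\le e<n$ and $0\le j<p-1$, is nonzero at
 $(p-j)p^{n-e-1}$ points at least. This is the minimum distance of the
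 Reed--Muller code \cite{dgm}.
\item[(F2)] An absolutely irreducible plane curve over $\F_p$ of degree $k$,
 where $1<k<p$, has at most $k(k+p-1)/2$ points in $\F_p^2$ (St\"ohr and
 Voloch \cite{sv}).
\item[(F3)] Any set of common zeros of two coprime bivariate polynomials of
 positive degrees $k$ and $k'$ is interpolated in degree $k+k'-2$. This is
 because the Hilbert function of their complete intersection equals $kk'$
 from that degree on; see \cite{egh}.
\end{itemize}

\section{Basic observations}\label{s:obs}

Our first lemma says that a short sum of combs involves little cancellation.

\begin{lemma}\label{l:cancel}
Suppose that $|G|$ has no prime divisor smaller than $p$. Let
$f=\sum_{i=1}^rc_i\phi_i$, where $1\le r\le p/4$ and the $\phi_i$ are pairwise
nonproportional combs. Write $A_i=a_i+H_i$ for the support of $\phi_i$ and
$B_i$ for its spectrum, and let $\theta:=1-(r-1)/p$.
\begin{itemize}
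\item[i)] If $c_i\ne0$ and $H_i$ is not a proper subgroup of any $H_j$, then
 at least $\theta|A_i|$ points of $A_i$ lie in $S$ and in no coset
 $A_j\ne A_i$. The dual statement holds for $H_i^\perp$, $B_i$, and $X$.
\item[ii)] If all $c_i$ are nonzero and $K\le p/4$, then $|H_i|<p|H_j|$ for
 all $i,j$. Both statements of i) then apply to every $i$, and
 $r\le\theta^{-2}K\le2K$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Suppose that $t$ of the combs have support $A_i$. Their contribution to $f$
is a translate of a nontrivial combination of $t$ distinct characters of
$H_i$. It vanishes at no more than $(t-1)|A_i|/p$ points of $A_i$: this is
clear if $H_i$ is trivial, and otherwise follows from Theorem~\ref{t:C} on
$\wh{H_i}$ with $d_1=1$. The support of each of the other $r-t$ combs meets
$A_i$ in at most $|A_i|/p$ points.

ii) Apply i) to a largest $H_i$, and its dual to a smallest $H_j$. This gives
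$K\ge\theta^2|H_i|/|H_j|$, so $|H_i|<p|H_j|$ because $\theta\ge3/4$. Hence
none of the subgroups properly contains another. Now i) yields
\begin{equation}\label{e:sums}
 |S|\ge\theta\sum_A|A|,\qquad |X|\ge\theta\sum_B|B|,
\end{equation}
where $A$ and $B$ run over the distinct cosets among the $A_i$ and the $B_i$.
The pairs $(A_i,B_i)$ are distinct and $|A_i||B_i|=|G|$, whence
$K\ge\theta^2r$.
\end{proof}

Applied to a shortest representation of $f$, the lemma has two consequences.
First, if $K\le p/4$, then
\begin{equation}\label{e:improve}
 \rho(f)\le p/4\quad\text{implies}\quad\rho(f)\le2K.
\end{equation}
Second, to prove Theorem~\ref{t:main} it suffices to show that
$\rho(f)\le2K$. Indeed, then $\theta\ge1-2K/p$, which gives both
\eqref{e:dense} and $\rho(f)\le(1-2K/p)^{-2}K\le K+5K^2/p$.

In a $p$-group, the size of the combs can be read off in advance.

\begin{lemma}\label{l:scale}
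If $|G|=p^n$ with $p$ odd and $f\in L(G)$ is nonzero, then there are integers
$d,e\ge0$ with $d+e=n$ such that
\begin{equation}\label{e:scale}
 |S|=sp^d,\quad |X|=xp^e,\qquad\text{where}\quad
 sx=K,\quad \tfrac12\le s,x\le2K.
\end{equation}
If $d=0$ or $e=0$, then $\rho(f)\le2K$.
\end{lemma}

\begin{proof}
Choose $d$ so that $1/2\le s<p/2$. If $s\le1$, then $x\ge1$ by
Theorem~\ref{t:A}. Otherwise $x\ge(p+1-s)/p>1/2$ by Theorem~\ref{t:C}. The
last assertion holds since point masses and characters are combs.
\end{proof}

The next lemma places the reductions of all functions with few frequencies in
a single space of large minimum distance.

\begin{lemma}\label{l:level}
Let $P$ be a cyclic or elementary abelian group of order $p^n$, with $p$ odd.
Let $1\le d\le n$ and $e:=n-d$. There is a space $\Lambda$ of functions
$P\to\kappa$ such that
\begin{itemize}
\item[i)] $\tilde F\in\Lambda$ whenever $F$ is integral and has at most
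 $p^{e+1}/2$ frequencies;
\item[ii)] every nonzero $g\in\Lambda$ has $|\supp g|>p^d/2$. If $P$ is
 cyclic, then $\supp g$ contains more than half of some coset of the subgroup
 of order $p^d$.
\end{itemize}
In particular, no nonzero $F\in L(P)$ has both $|\supp F|\le p^d/2$ and
$|\supp\wh F|\le p^{e+1}/2$.
\end{lemma}

\begin{proof}
Write $b:=(p+1)/2$. For $P=\Z/p^n\Z$, let $\Lambda$ be the kernel of
$(T_1-1)^{bp^e}=(T_{p^e}-1)^b$. The function $F$ is annihilated by the product
of the operators $T_1-\chi(1)$ over its frequencies $\chi$, and reducing this
relation gives i). If $g\in\Lambda$, then for each $z$ the sequence
$j\mapsto g(z+jp^e)$ is a polynomial in $j$ of degree less than $b$. Unless it
vanishes identically, it is nonzero on at least $p-b+1=b$ residue classes
modulo $p$. This gives ii).

For $P=\F_p^n$, let $\Lambda$ consist of the functions of degree less than
$e(p-1)+b$. Then ii) follows from (F1). Suppose that $\tilde F\notin\Lambda$,
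and let $z^\alpha$ be its leading monomial in a graded order. For
$0\le\beta\le\alpha$, the mixed coordinate difference of $\tilde F$ of order
$\beta$ has leading monomial $z^{\alpha-\beta}$. Hence the translates of
$\tilde F$ span a space of dimension at least $\prod_i(\alpha_i+1)$. Since
$\alpha_i\le p-1$ and $\sum_i\alpha_i\ge e(p-1)+b$, this product is at least
$p^e(b+1)$. The translates of $F$ span a space of dimension $|\supp\wh F|$, so
\eqref{e:dim} gives $|\supp\wh F|>p^{e+1}/2$.
\end{proof}

Since $K\ge1$, the hypotheses in the remaining sections force the primes
involved to be large. We use this without comment.

\section{Proof of Theorem~\ref{t:main}: cyclic $p$-groups}\label{s:cyc}

\begin{proposition}\label{p:cyc}
If $f\in L(\Z/p^n\Z)$ is nonzero and $K\le10^{-5}p$, then $\rho(f)\le2K$.
\end{proposition}

\begin{proof}
We may assume \eqref{e:scale} with $d,e\ge1$. Let $H$ be the subgroup of order
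$p^d$, and let $a_1+H,\dots,a_m+H$ be the cosets having more than half of
their points in $S$. Then $m\le2s$. With $\psi$ a generator of $H^\perp$, put
 $$ F:=f\cdot\prod_{i=1}^m(\psi-\psi(a_i)). $$
The support of $F$ contains at most half of each $H$-coset, and $F$ has at
most $(m+1)|X|\le4Kp^e$ frequencies. By Lemma~\ref{l:level}, $F=0$. Thus $S$
is covered by at most $2s$ cosets of $H$. Dually, $X$ is covered by at most
$2x$ cosets of $H^\perp$. Hence $\rho(f)\le4sx=4K$, and \eqref{e:improve}
applies.
\end{proof}

\section{Proof of Theorem~\ref{t:main}: the plane}\label{s:plane}

\begin{proposition}\label{p:plane}
If $f\in L(\F_p^2)$ is nonzero and $K\le10^{-4}p$, then $\rho(f)\le2K$.
\end{proposition}

Throughout this section $p\ge10^4$ and $D:=\lfloor2p/3\rfloor$. We identify
$\xi\in\F_p^2$ with the character $z\mapsto\omega^{\xi\cdot z}$, where
$\omega:=\exp(2\pi i/p)$.

\begin{lemma}\label{l:interp}
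If $Y\seq\F_p^2$ has at most $p^2/800$ points, with fewer than $p/2$ on each
line, then $Y$ is interpolated in degree $D$.
\end{lemma}

\begin{proof}
Otherwise some nonzero $g\colon Y\to\kappa$ is orthogonal to all polynomials
of degree at most $D$. By counting coefficients, some nonzero polynomial over
$\F_p$ of degree at most $\sqrt{2|Y|}\le p/20$ vanishes on $Y$. Multiply $g$
by its irreducible factors one at a time, and stop just before the result
becomes zero. We obtain a nonzero function whose support $Z$ lies in the zero
set of one irreducible factor $\Phi$, of degree $k\le p/20$. This function is
orthogonal to all polynomials of degree at most $3p/5$, as $3p/5\le D-p/20$.
For a contradiction, we show that $Z$ is interpolated in degree $3p/5$.

If $k=1$, this follows from $|Z|<p/2$. Let $k\ge2$. Then
$|Z|\le k(k+p-1)/2$. Indeed, either (F2) applies, or $Z$ lies on two conjugate
components, and then $|Z|\le k^2/4$ by B\'ezout's theorem. Put
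$k':=(p+1)/2+k$. The polynomials over $\F_p$ of degree at most $k'$, taken
modulo $\Phi$, form a space of dimension
 $$ \binom{k'+2}2-\binom{k'-k+2}2=\frac{k(k+p+4)}2>|Z|. $$
So one of them vanishes on $Z$ and is coprime to $\Phi$. By (F3), the set $Z$
is interpolated in degree $k+k'-2\le3p/5$.
\end{proof}

The following is a $p$-adic counterpart of the passage from exponentials to
polynomials in the work of de Boor and Ron \cite{br}.

\begin{lemma}\label{l:degree}
If $F\in L(\F_p^2)$ is integral and $\supp\wh F$ is interpolated in degree
$D$, then $\deg\tilde F\le D$.
\end{lemma}

\begin{proof}
Let $\varpi:=\omega-1$, and let $\Delta_1,\Delta_2$ be the coordinate
differences. The operator $\Delta_i/\varpi$ multiplies $\wh F(\xi)$ by
$t_i(\xi):=(\omega^{\xi_i}-1)/\varpi$, which is integral and reduces to
$\xi_i$. By the hypothesis, the matrix of values on $\supp\wh F$ of the
monomials $t_1^at_2^b$ with $a+b\le D$ has a minor of order $|\supp\wh F|$
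which is a unit. Hence these monomials span, over $\cO$, all integral
functions on $\supp\wh F$. Expressing $t_1^it_2^j$ with $i+j=D+1$ in this way,
we get
 $$ \Delta_1^i\Delta_2^jF
    =\sum_{a+b\le D}c_{ab}\,\varpi^{D+1-a-b}\Delta_1^a\Delta_2^bF,
    \qquad c_{ab}\in\cO. $$
The right-hand side reduces to zero, so all differences of $\tilde F$ of order
$D+1$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:plane}]
We may assume \eqref{e:scale} with $d=e=1$. As long as some line contains at
least $p/2$ of the remaining points of $S$, remove that line. This produces a
family $\cL$ of $m\le2s$ lines and a remainder $S'$ disjoint from them. In the
same way $X$ yields a family $\cM$ of $l\le2x$ lines and a remainder $X'$.
Each of $m$, $l$, and $ml$ is at most $4K$. By Lemma~\ref{l:interp}, both $S'$
and $X'$ are interpolated in degree $D$.

Let $V$ be the space of functions with support in $S'\cup\bigcup\cL$ and
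spectrum in $X'\cup\bigcup\cM$; thus $f\in V$. For a subgroup $H$ of order
$p$, let $m_H$ count the $H$-cosets in $\cL$, and $l_H$ the $H^\perp$-cosets
in $\cM$. The corresponding $\sum_Hm_Hl_H\le4K$ combs lie in $V$, and they are
linearly independent by Lemma~\ref{l:cancel}~i). In view of \eqref{e:dim} and
\eqref{e:improve}, it is enough to prove that
\begin{equation}\label{e:goal}
 \dim\tilde V\le\sum_Hm_Hl_H.
\end{equation}

Choose linear coordinates $z_1,z_2$ so that no line of $\cL$ is parallel to
$z_2=0$. Let $\Pi$ be the product of the equations of the lines of $\cL$, and
$\Pi_0$ its leading form. For each line $B=\chi H^\perp\in\cM$ fix a generator
$h_B$ of $H$, and let
 $$ Q:=\prod_{B\in\cM}\partial_{h_B} $$
be the product of the corresponding directional derivatives.

Consider a nonzero $g\in\tilde V$, of degree $N$ and with leading form
$\gamma$. The operator $T_{h_B}-\chi(h_B)$ removes all frequencies in
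$B=\chi H^\perp$, and it reduces to $\Delta_{h_B}$. Apply all these operators
to an integral lift of $g$ in $V$. The result has spectrum in $X'$, so
Lemma~\ref{l:degree} shows that $(\prod_B\Delta_{h_B})g$ has degree at most
$D$. Its homogeneous part of degree $N-l$ is $Q\gamma$. Therefore
\begin{equation}\label{e:Q}
 Q\gamma=0\quad\text{if}\quad N-l>D.
\end{equation}
In the ring $\kappa[z_1,z_2]/(z_1^p,z_2^p)$, each $\partial_h$ with $h\ne0$ is
injective on forms of degree at least $p$. This is clear for a coordinate
direction, and the ideal is invariant under linear substitutions. Hence
\eqref{e:Q} forces $N\le p+l-2$.

Let $z\in S'$, and let $\Psi$ be a polynomial of degree at most $D$ which is
$1$ at $z$ and $0$ on the rest of $S'$. Then $g\Pi\Psi$ has degree less than
$2(p-1)$, so it sums to zero over the plane. As it vanishes away from $z$ and
$\Pi(z)\ne0$, we get $g(z)=0$. Thus $\Pi g$ vanishes on $\F_p^2$, and its
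leading form $\Pi_0\gamma$ belongs to the ideal $(z_1^p,z_2^p)$. In particular
$N\ge p-m$, and \eqref{e:Q} gives $Q\gamma=0$.

Write $N=p+\nu$, so that $-m\le\nu<l$. We have
 $$ \gamma=z_1^pR_1+z_2^pR_2, $$
where $\Pi_0R_1$ and $\Pi_0R_2$ are forms of degree $m+\nu<p$. These forms are
unique, and so they depend linearly on $\gamma$. As in the methods of R\'edei
and Stepanov, we use the fact that $p$th powers have zero derivative:
 $$ z_1^p\,QR_1+z_2^p\,QR_2=0. $$
Both $\Pi_0^{l+1}QR_1$ and $\Pi_0^{l+1}QR_2$ are polynomials of degree at most
$ml+m<p$, and the first of them is divisible by $z_2^p$. Consequently,
$QR_1=0$.

Fix $H$, and take linear coordinates $\lambda,\tau$ with $H=\{\lambda=0\}$.
Suppose that $R_1$ has a pole of order $i$ along $H$. Then $1\le i\le m_H$,
and the Laurent expansion of $R_1$ in $\lambda$ begins with a nonzero multiple
of $\lambda^{-i}\tau^{\nu+i}$. Exactly $l_H$ factors of $Q$ are multiples of
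$\partial/\partial\tau$, and each of the others involves
$\partial/\partial\lambda$. So the coefficient of $\lambda^{-i-(l-l_H)}$ in
$QR_1$ is a nonzero multiple of
 $$ \prod_{0\le j<l-l_H}(i+j)\ \cdot\prod_{0\le j<l_H}(\nu+i-j). $$
This must vanish, and all the factors are smaller than $p$ in absolute value.
Hence
\begin{equation}\label{e:poles}
 1\le i\le m_H,\qquad 0\le\nu+i<l_H.
\end{equation}

Suppose that the coefficient of $\lambda^{-i}\tau^{\nu+i}$ in $R_1$ vanishes
for every pair $(H,i)$ satisfying \eqref{e:poles}. Then $R_1$ has no poles, so
it is a polynomial. The same then holds for $R_2$, because $z_2\nmid\Pi_0$.
This puts the nonzero reduced form $\gamma$ in $(z_1^p,z_2^p)$, which is
impossible.

The leading forms of degree $p+\nu$ of elements of $\tilde V$, together with
$0$, therefore make up a space whose dimension is at most the number of pairs
$(H,i)$ satisfying \eqref{e:poles}. Summing over $\nu$ gives \eqref{e:goal}.
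\end{proof}

\section{Proof of Theorem~\ref{t:main}: arbitrary rank}\label{s:rank}

\begin{proposition}\label{p:rank}
If $f\in L(\F_p^n)$ is nonzero and $K\le10^{-5}p$, then $\rho(f)\le2K$.
\end{proposition}

We may assume \eqref{e:scale} with $d,e\ge1$. Call a flat in $G=\F_p^n$
\emph{rich} if $S$ has density at least $0.8$ in it. Rich flats in $\wh G$ are
defined likewise, using $X$.

Let $z\in G$, and let $U'\le U$ be subspaces of dimensions $e-1$ and $e+1$. By
averaging, there is a character $\chi$ with $|X\cap\chi(U')^\perp|\le xp$. We
define the \emph{slice} $F\in L(U/U')$ by
\begin{align*}
 F(u+U')&:=\sum_{u'\in U'}f(z+u+u')\,\ov\chi(u+u')\\
 &\phantom{:}=|U'|\sum_{\psi\in\chi(U')^\perp}
          \hf(\psi)\psi(z)\,(\psi\ov\chi)(u).
\end{align*}
Thus $|\supp F|\le|S\cap(z+U)|$ and $|\supp\wh F|\le xp$. Suppose that
\begin{equation}\label{e:good}
 |S\cap(z+U)|\le8sp.
\end{equation}
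If $F\ne0$, then $K(F)\le8K$, and Proposition~\ref{p:plane} gives
$\rho(F)\le16K$. Apply Lemma~\ref{l:cancel} to a shortest representation of
$F$. Since $\supp F$ and $\supp\wh F$ have fewer than $p^2/2$ points each, all
the combs are supported on lines. We conclude that under \eqref{e:good},
\begin{equation}\label{e:slice}
 \begin{gathered}
 \text{$\supp F$ is covered by at most $9s$ lines,}\\
 \text{each containing at least $0.99p$ points of $\supp F$.}
 \end{gathered}
\end{equation}

We first deduce that every flat is either sparse or rich. Dichotomies of this
kind are familiar from the study of small weight codewords in finite
geometries \cite{sw,adsw}.

\begin{lemma}\label{l:dich}
In a flat of positive dimension which is not rich, $S$ has density at most
$24s/p$. There are at most $2s$ rich $d$-flats. The same statements hold for
$X$, with $x$ and $e$ in place of $s$ and $d$.
\end{lemma}

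\begin{proof}
Consider first a line $\ell=z+C$. Choose uniformly at random subspaces
$C\le U''\le U$ of dimensions $e$ and $e+1$. A point outside $\ell$ lies in
$z+U''$ with probability at most $p^{-d}$, and in $z+U$ with probability at
most $p^{1-d}$. By Markov's inequality, for some choice these two flats
contain at most $3s$ and $3sp$ points of $S\stm\ell$, respectively. Then
\eqref{e:good} holds. Take for $U'$ a complement of $C$ in $U''$. We have
$F(u+U')=f(z+u)\ov\chi(u)$ for all but at most $3s$ elements $u\in C$. By
\eqref{e:slice}, the line $U''/U'$ contains at most $9s$ or at least $0.99p$
points of $\supp F$. Hence
\begin{equation}\label{e:line}
 |S\cap\ell|\le12s\quad\text{or}\quad|S\cap\ell|\ge0.9p.
\end{equation}

Now let $S$ have density $\alpha>24s/p$ in a flat of positive dimension. For a
random line $\ell$ in this flat, $|S\cap\ell|$ has mean $\alpha p>12$ and
variance at most $\alpha p$. So for some line it differs from $\alpha p$ by at
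most $\sqrt{\alpha p}$, and therefore exceeds $\alpha p/2>12s$. By
\eqref{e:line}, $\alpha p\ge0.9p-\sqrt p$, and the flat is rich.

Two distinct $d$-flats share at most $p^{d-1}$ points. If there were
$m=\lfloor2s\rfloor+1$ rich $d$-flats, their union would contain at least
$m(0.8-m/p)p^d>sp^d$ points of $S$, which is impossible. The statements about
$X$ follow by duality.
\end{proof}

From now on we assume, by duality, that $s\le x$. Then $s^2\le K$.

\begin{lemma}\label{l:cover}
Every point of $S$ lies in a rich $d$-flat.
\end{lemma}

\begin{proof}
For $z\in S$, let $N(z)$ be the set of points of $S\stm\{z\}$ joined to $z$ by
a rich line. We first show that
\begin{equation}\label{e:N}
 |N(z)|\ge0.3\,p^d.
\end{equation}

Choose $U'\le U$ uniformly at random. The expected numbers of points of
$S\stm\{z\}$ in $z+U$ and in $z+U'$ are at most $sp$ and $s/p$. So with
probability at least $1/2$, condition \eqref{e:good} holds and
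$S\cap(z+U')=\{z\}$. In that event the slice takes the value $f(z)\ne0$ at the
origin. By \eqref{e:slice}, one of the $p+1$ subspaces $U''$ strictly between
$U'$ and $U$ then satisfies $|S\cap(z+U'')|\ge0.99p$.

Now let $U''$ be a uniformly random $e$-dimensional subspace, and put
$M:=|S\cap(z+U'')|-1$. We have just shown that $M\ge0.99p-1$ with probability
at least $1/(2p+2)$. The mean of $M$ is at most $s$, so its variance is at
least $0.4p$.

On the other hand, $M=\sum_\ell w_\ell\,1_{\{\ell\seq z+U''\}}$, where $\ell$
runs over the lines through $z$ and $w_\ell:=|S\cap\ell|-1$. Each of these
events has probability $(p^e-1)/(p^n-1)\le p^{-d}$. Any two of them are
negatively correlated, the conditional probability being $(p^e-p)/(p^n-p)$. It
follows that
 $$ \sum_\ell w_\ell^2\ge0.4\,p^{d+1}. $$
By \eqref{e:line}, the lines which are not rich contribute at most
$12s|S|\le12Kp^d\le0.1p^{d+1}$ to this sum. Since $w_\ell<p$, we obtain
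\eqref{e:N}.

A point of $S$ is a rich $0$-flat, so it remains to show that a rich $j$-flat
$A$ with $j<d$ is contained in a rich $(j+1)$-flat. By \eqref{e:N}, each
$a\in A\cap S$ has $|N(a)\stm A|\ge p^d/4$. Hence some $y\in S\stm A$ is
joined by rich lines to at least
 $$ \frac{0.8p^j\cdot p^d/4}{sp^d}=\frac{p^j}{5s} $$
points of $A$. These lines are distinct, meet only at $y$, and lie in the flat
spanned by $A$ and $y$. The density of $S$ in that flat is therefore at least
$1/(10s)$. This exceeds $24s/p$ because $s^2\le K$, so the flat is rich by
Lemma~\ref{l:dich}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rank}]
Let $W$ be the span of the combs whose support is a rich $d$-flat and whose
spectrum is a rich $e$-flat. Up to scalars there are at most $4sx=4K$ of them,
so by \eqref{e:improve} it suffices to show that $f\in W$. Let $g$ be the
component of $f$ orthogonal to $W$. By Lemma~\ref{l:cover}, $g$ is supported
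on the rich $d$-flats. Its spectrum lies in the union $X^*$ of $X$ and the
rich $e$-flats.

Fix a rich $d$-flat $A=a+H$. For each coset $B$ of $H^\perp$, let $\phi_B$ be
the comb with support $A$ and spectrum $B$, scaled to have norm $1$. If $B$ is
rich, then $\langle g,\phi_B\rangle=0$. Otherwise $X^*$ has density at most
$24x/p+2x/p$ in $B$, by Lemma~\ref{l:dich}. Since $|\wh{\phi_B}|^2=1/|B|$ on
$B$, Parseval's identity and the Cauchy--Schwarz inequality give
 $$ |\langle g,\phi_B\rangle|^2
       \le\frac{26x}p\sum_{\chi\in B}|\hat g(\chi)|^2. $$
Summing over $B$ we get $\|g1_A\|^2\le(26x/p)\|g\|^2$. Summing over the at
most $2s$ rich $d$-flats we get $\|g\|^2\le(52K/p)\|g\|^2$. Thus $g=0$.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:split}: several primes}
\label{s:primes}

In the next two lemmas $G=U\times P$, where $P$ is cyclic or elementary
abelian of order $q^n$, with $q$ prime, and $U$ is \emph{any} finite abelian
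group of order coprime to $q$. Reductions are taken in characteristic $q$. For
$g\in L(G)$ we write
 $$ g(a,\cdot)=\sum_{\zeta\in\wh U}\zeta(a)\,g_\zeta,\qquad
    g_\zeta=\frac1{|U|}\sum_{a\in U}\ov\zeta(a)\,g(a,\cdot)\in L(P). $$
The fibres of $S$ and $X$ are $S_a:=\supp f(a,\cdot)$ and
$X_\zeta:=\supp\wh{f_\zeta}$. Let $Y_q\seq P$ and $E_q\seq\wh P$ be the
projections of $S$ and $X$.

Nonzero minors of the character table of $U$ may vanish in characteristic $q$,
so we cannot appeal to Theorem~\ref{t:B} or~\ref{t:C} on $U$ after reduction.
The following proof uses only the invertibility of the whole table.

\begin{lemma}\label{l:split}
If $f\in L(U\times P)$ is nonzero and $K\le10^{-5}q$, then at least one of the
following holds:
\begin{itemize}
\item[i)] $f=f'+f''$, where $f',f''$ are nonzero and $K(f')+K(f'')\le K$;
\item[ii)] $|Y_q|\le4Kq^d$ and $|E_q|\le4Kq^{n-d}$ for some integer
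 $d\in[0,n]$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $d\in[1,n]$, let $e:=n-d$, and take $\Lambda$ from Lemma~\ref{l:level}.
The large fibres are indexed by
 $$ \Omega:=\{a\colon|S_a|>q^d/4\},\qquad
    Z:=\{\zeta\colon|X_\zeta|>q^{e+1}/4\}. $$
From $|\Omega|\le4|S|/q^d$ and $|Z|\le4|X|/q^{e+1}$ we get
\begin{equation}\label{e:three}
 \frac{|S||Z|}{|U|}\le4Kq^{d-1},\qquad
 \frac{|X||\Omega|}{|U|}\le4Kq^e,\qquad
 \frac{|\Omega||Z|}{|U|}\le\frac{16K}q\le\frac14.
\end{equation}

The character table of $U$ is invertible over $\cO$. Hence there is a set
$I\seq U$ with $|I|=|Z|$ such that the matrix
$(\zeta(a))_{a\in I,\,\zeta\in Z}$ is invertible over $\cO$. Every translate
of $I$ has the same property. Likewise, there is a set $J\seq\wh U$ with
$|J|=|\Omega|$ such that $(\ov\zeta(a))_{\zeta\in J,\,a\in\Omega}$ is
invertible over $\cO$, and the same holds for its translates. Averaging over
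translates and using \eqref{e:three}, we arrange that the sets
$Y:=\bigcup_{a\in I}S_a$ and $E:=\bigcup_{\zeta\in J}X_\zeta$ satisfy
 $$ |Y|\le4Kq^{d-1},\qquad |E|\le4Kq^e. $$
In particular, $I\cap\Omega=\varnothing$ and $J\cap Z=\varnothing$.

Let $V$ be the space of all $g\in L(G)$ such that
 $$ \supp g(a,\cdot)\seq S_a\cup Y\ \text{ for }a\notin\Omega,\qquad
    \supp\wh{g_\zeta}\seq X_\zeta\cup E\ \text{ for }\zeta\notin Z. $$
It contains $f$, as well as the subspaces
\begin{align*}
 W'&:=\{g\colon\supp g\seq\Omega\times P,\ \supp\hat g\seq\wh U\times E\},\\
 W''&:=\{g\colon\supp g\seq U\times Y,\ \supp\hat g\seq Z\times\wh P\}.
\end{align*}
These have dimensions $|J||E|$ and $|I||Y|$, and $W'\cap W''=0$ by
Lemma~\ref{l:level}. We claim that $V=W'\oplus W''$. By counting dimensions,
it suffices to show that $g=0$ whenever $g\in V$ vanishes on $I\times Y$ and
$\hat g$ vanishes on $J\times E$.

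Such a function has $g(a,\cdot)=0$ for $a\in I$, and $g_\zeta=0$ for
$\zeta\in J$. If $g\ne0$, scale it to be integral with $\tilde g\ne0$. Then
all $g_\zeta$ are integral. For $\zeta\notin Z$, the function $g_\zeta$ has at
most $q^{e+1}/2$ frequencies, so $\tilde g_\zeta\in\Lambda$. The equations
$g(a,\cdot)=0$ for $a\in I$ express the remaining $g_\zeta$ as $\cO$-linear
combinations of these. Hence every $\tilde g_\zeta$ belongs to $\Lambda$, and
so does every $\tilde g(a,\cdot)$. For $a\notin\Omega$, the support of
$\tilde g(a,\cdot)$ has at most $q^d/2$ points, so $\tilde g(a,\cdot)=0$. The
equations $g_\zeta=0$ for $\zeta\in J$ now give $\tilde g(a,\cdot)=0$ for
$a\in\Omega$ as well. This contradiction proves the claim.

Write $f=f'+f''$ with $f'\in W'$ and $f''\in W''$. Denote the supports of the
two summands by $S',S''$, and their spectra by $X',X''$. We show that
\begin{equation}\label{e:overlap}
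 |S'\cap S''|\le\tfrac14\min\{|S'|,|S''|\},\qquad
 |X'\cap X''|\le\tfrac14\min\{|X'|,|X''|\}.
\end{equation}
By Lemma~\ref{l:level}, each nonempty fibre of $S'$ has more than $q^d/2$
points, and at most $|Y|$ of them lie in $S''$. Thus $|S'\cap S''|\le|S'|/4$.
Next, each $f''(a,\cdot)$ is a linear combination of those with $a$ in any
given translate of $I$. By averaging over translates, $S''\seq U\times Y''$
for a set $Y''$ with $|Y''|\le|S''||Z|/|U|$. Then \eqref{e:three} gives
$|S'\cap S''|\le|\Omega||Y''|\le|S''|/4$.

The spectra are treated in the same way. Each nonempty fibre of $X''$ has more
than $q^{e+1}/2$ points, at most $|E|$ of which lie in $X'$. Using translates
of $J$, we have $X'\seq\wh U\times E'$ with $|E'|\le|X'||\Omega|/|U|$, so that
$|X'\cap X''|\le|Z||E'|\le|X'|/4$. This proves \eqref{e:overlap}.

It follows that $|S|\ge|S'|+|S''|-\frac12\min\{|S'|,|S''|\}$, and similarly
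for $X$. Each of the quantities
 $$ \min\{|S'|,|S''|\}\,(|X'|+|X''|),\qquad
    \min\{|X'|,|X''|\}\,(|S'|+|S''|) $$
is at most $|S'||X''|+|S''||X'|$. Multiplying the two lower bounds, we
therefore get $|S||X|\ge|S'||X'|+|S''||X''|$.

So i) holds unless $f=f'$ or $f=f''$. If i) fails, then for every $d\in[1,n]$
we have $|E_q|\le4Kq^{n-d}$ or $|Y_q|\le4Kq^{d-1}$. The first inequality is
trivial for $d=0$, and the largest $d\in[0,n]$ for which it holds satisfies
ii).
\end{proof}

\begin{lemma}\label{l:factor}
Suppose that $f\in L(U\times P)$ is nonzero, $K\le10^{-5}q$, and
\begin{equation}\label{e:proj}
 |Y_q||E_q|\le10^{-5}q\,|P|.
\end{equation}
Then there are combs $\phi_i$ on $P$ and nonzero functions $u_i$ on $U$ with
\begin{equation}\label{e:decomp}
 f=\sum_iu_i\otimes\phi_i,\qquad \sum_i\big(2K(u_i)-1\big)\le2K-1.
\end{equation}
In particular, $K(u_i)\le K$ for every $i$.
\end{lemma}

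\begin{proof}
Let $R$ be the span of the functions $f(a,\cdot)$. Its elements have support
in $Y_q$ and spectrum in $E_q$. By Propositions~\ref{p:cyc} and~\ref{p:rank},
each of them is a combination of at most $2\cdot10^{-5}q$ combs. There are
finitely many combs, and a complex vector space is not a finite union of
proper subspaces. So $R$ lies in the span of some $r\le2\cdot10^{-5}q$ combs
$\phi_1,\dots,\phi_r$. Take $r$ minimal. Then the $\phi_i$ are linearly
independent, $f=\sum_iu_i\otimes\phi_i$ with all $u_i\ne0$, and some element
of $R$ involves every $\phi_i$. By Lemma~\ref{l:cancel}~ii), the supports
$A_i$ of these combs have a common size $h$, and their spectra $B_i$ have size
$|P|/h$.

Let $\alpha_A$ be the size of $\bigcup_{i\colon A_i=A}\supp u_i$, and
$\beta_B$ the size of $\bigcup_{i\colon B_i=B}\supp\wh{u_i}$. Put
$\theta:=1-(r-1)/q$. Apply Lemma~\ref{l:cancel}~i) to every $f(a,\cdot)$, and
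its dual to every $f_\zeta$. Summing, we obtain
 $$ |S|\ge\theta h\sum_A\alpha_A,\qquad
    |X|\ge\theta\,\frac{|P|}h\sum_B\beta_B. $$
As the pairs $(A_i,B_i)$ are distinct, this gives
 $$ \sum_{i=1}^rK(u_i)\le\theta^{-2}K\le K+\frac{3K(r-1)}q\le K+\frac{r-1}2,
 $$
which is \eqref{e:decomp}. The last assertion follows from Theorem~\ref{t:A}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:split}]
We treat both theorems on a group $G=G_0\times G_1$. In the case of
Theorem~\ref{t:main}, the group $G_0$ is trivial and every prime divisor of
$|G_1|$ is at least $10^6K$. Either hypothesis persists if $K$ decreases or a
Sylow factor of $G_1$ is dropped.

We prove that \eqref{e:decomp} holds with combs $\phi_i$ on $G_1$ and nonzero
$u_i\in L(G_0)$. This implies Theorem~\ref{t:split}, since
$K(u_i)\le2K(u_i)-1$. For trivial $G_0$ it gives $\rho(f)\le2K$, and hence
Theorem~\ref{t:main}. We use induction on $|G_1|$ and then on $|S||X|$. There
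is nothing to prove if $G_1$ is trivial.

If Lemma~\ref{l:split}~i) holds for some prime dividing $|G_1|$, we apply the
induction hypothesis to $f'$ and $f''$ and add the results. So assume that for
each prime $t$ dividing $|G_1|$, with Sylow subgroup $P_t$ of order $t^{n_t}$,
there is an integer $d_t$ such that
\begin{equation}\label{e:pure}
 |Y_t|\le4Kt^{d_t},\qquad |E_t|\le4Kt^{n_t-d_t}.
\end{equation}
Fix one such prime $q$, and write $G=U\times P$ with $P=P_q$. It suffices to
verify \eqref{e:proj}, since we can then apply Lemma~\ref{l:factor}, followed
by the induction hypothesis for each $u_i$. In the case of
Theorem~\ref{t:split} this is immediate, as $|Y_q||E_q|\le16K^2|P|$.

In the case of Theorem~\ref{t:main} we look at a smallest fibre, following
Meshulam \cite{me} and \cite[Lemma~1]{bl}. Choose $y\in Y_q$ so that the
function $u:=f(\cdot,y)\in L(U)$ has $|\supp u|\le|S|/|Y_q|$. If
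$\hat u(\zeta)=f_\zeta(y)\ne0$, then $f_\zeta$ is nonzero and supported in
$Y_q$, so that $|X_\zeta|\ge|P|/|Y_q|$ by Theorem~\ref{t:A}. Hence
$|\supp\hat u|\le|X||Y_q|/|P|$, and $K(u)\le K$.

By the induction hypothesis and Lemma~\ref{l:cancel}, there is a subgroup
$H\le U$ such that $\supp u$ contains at least three quarters of a coset of
$H$, and $\supp\hat u$ at least three quarters of a coset of $H^\perp$. For
each prime $t$ dividing $|U|$, the projection of $\supp\hat u$ to $\wh{P_t}$
lies in $E_t$. By \eqref{e:pure}, the $t$-part of $|H^\perp|$ is thus at most
$\frac43|E_t|<t^{n_t-d_t+1}$. This means that $|H|$ is divisible by
$h:=\prod_{t\ne q}t^{d_t}$. Therefore $|S|/|Y_q|\ge\frac34h$. By duality,
$|X|/|E_q|\ge\frac34|U|/h$. Multiplying, we get
 $$ |Y_q||E_q|\le\tfrac{16}9K|P|\le10^{-5}q\,|P|, $$
as required.
\end{proof}

\appendix
\section*{Appendix: The corollaries and the examples}

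\begin{proof}[Proof of Corollary~\ref{c:flats}]
By Theorem~\ref{t:main}, a shortest representation of $f$ has at most $2K$
terms. By Lemma~\ref{l:cancel}~ii), all its subgroups have the same order
$p^d$. Let $m$ and $l$ count the distinct supports and spectra of its combs.
By \eqref{e:sums}, with $\theta\ge1-2K/p$,
 $$ \theta mp^d\le|S|\le mp^d,\qquad \theta lp^{n-d}\le|X|\le lp^{n-d}. $$
Hence $K\le ml\le\theta^{-2}K\le K+5K^2/p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:plane}]
Assume that $|S|\le|X|$ and that both inequalities fail. Then
$K<10^{-6}\eps p$, so Corollary~\ref{c:flats} applies. We have $d=1$, because
$|S|,|X|<p^2/2$. Now $(1-\eps)mp\le|S|<(1-\eps)kp$, whence $m<k$.
\end{proof}

We finish with the two examples announced after Theorem~\ref{t:main}. For the
first, let $r\le p/4$, and use Theorem~\ref{t:B} to find $f\in L(\F_p)$ with
$|S|=r$ and $|X|=p+1-r$. Then $\rho(f)\le r$, and by Lemma~\ref{l:cancel} a
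shortest representation of $f$ consists of point masses. Thus
 $$ \rho(f)=r=K+\frac{r(r-1)}p\ge K+\frac{K(K-1)}p. $$

The second is a classical eigenfunction of the Fourier transform, supported on
a quadratic cone. Let $p$ be odd, let $\nu$ be a quadratic nonresidue, and
view $\F_p^3$ as the space of symmetric $2\times2$ matrices, paired by the
trace form. Put
 $$ f:=\sum_{v\in\F_p^2}\big(1_{\{vv^T\}}-1_{\{\nu vv^T\}}\big). $$
The support of $f$ is the set of the $p^2-1$ matrices of rank one. The value
$p^3\hf(B)$ is the difference of the Gauss sums of the quadratic forms
$-v^TBv$ and $-\nu v^TBv$. These sums are equal if $B$ has rank $0$ or $2$,
and opposite and nonzero if $B$ has rank $1$. So $X$ is also the set of
matrices of rank one, and $K=(p^2-1)^2/p^3<p$. Every plane meets the cone
$\det=0$ in at most $2p$ points. For any comb, the support or the spectrum is
a flat of dimension at least $2$, so one of the ratios in \eqref{e:dense} is
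at most $2/p$.

\end{document}
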